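\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{sproperties}{Smith Properties}
\newtheorem*{rlemma}{Rigidity Lemma}
\newtheorem*{slemma}{Splitting Lemma}
\newtheorem*{mlemma}{Merging Lemma}
\newtheorem*{tlemma}{Tangent Lemma}
\newtheorem*{plemma}{Propagation Lemma}
\newtheorem*{alemma}{Additivity Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{fact*}{Fact}
\newtheorem*{example*}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{problem*}{Problem}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\begin{proof}[Proof of Claim]}{\end{proof}}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
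\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\rstd}{\overline{std}}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}
\title{Fixed points for $\Alt(n)$ on affine spaces and discs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{alternating groups, polynomial automorphisms, fixed point problem, Smith theory}
\subjclass[2020]{Primary 14R20; Secondary 20C30, 57S17}

\begin{abstract}
We show that every polynomial action of $\Alt(n)$ on a complex affine space of dimension less than $(\frac12-o(1))n^2$ has a fixed point, at which the tangent module is a sum of standard and trivial modules. The same holds for smooth actions on discs. It also holds in characteristic $p$, wild actions included, provided that $p\nmid n$ and $n$ is not a prime of the form $2p^e+1$; it fails when $p\mid n$. Apart from those primes and small $n$, this determines the least dimension of an affine space on which $\Alt(n)$ acts faithfully, in every characteristic.
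\end{abstract}

\maketitle

\begin{center}
\S~\ref{S:intro}. Introduction \quad --- \quad \S~\ref{S:setting}. The setting \quad --- \quad \S~\ref{S:proof}. The proof
\end{center}

\section{Introduction}\label{S:intro}

This article is about the \emph{fixed point problem}: must a finite group of polynomial automorphisms of affine space fix a point? The question is on Kraft's list of problems about affine space \cite{Kra96}, and Serre took it up in arbitrary characteristic \cite{Ser09}. When the order of the group is prime to the characteristic, cohomology gives a positive answer for cyclic groups, for groups of prime power order, and for certain extensions of these; see \cite{PR86,Ser09,EN11,Hau17}.

Such arguments see only that affine space is acyclic, and acyclicity is not enough for a simple group. Floyd and Richardson made $\Alt(5)$ act on a disc with no fixed point \cite{FR59}. By Oliver's theorem every non-soluble finite group does so \cite{Oli75}, and such a group also acts on some sphere with exactly one fixed point \cite{LM98}. What one can ask is how large the dimension must be before this happens. For $\Alt(5)$ and spheres see \cite{BM05}. For general $\Alt(n)$, the only lower bounds we know of are bounds on the dimension of any faithful action, as in \cite{Zim08}. These are at most linear in $n$.

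We prove a quadratic bound, by one argument which covers affine spaces of any characteristic as well as discs. Its closest relatives concern \emph{connected} groups: the work of W.-C.~and W.-Y.~Hsiang on classical groups acting in low dimension \cite{HH70}, and Fankhauser's fixed point theorems for acyclic varieties \cite{Fan95}. The result also extends to non-linear actions the theorems of Dickson and Wagner \cite{Dic08,Wag76,Wag77} on representations of least degree.

\subsection{The result}\label{s:result}

\begin{notation}
Let $k$ be an algebraically closed field of characteristic $p\geq 0$.
\begin{enumerate}
\item A positive integer is \emph{tame} if it is non-zero in $k$. It is \emph{exceptional} if $p>0$ and it is a prime of the form $2p^e+1$ with $e\geq 1$.
\item Let $\perm(m)=k^m$ be the permutation module of $\Alt(m)$, let $\std(m)$ be the submodule of vectors with coordinate sum $0$, and let $\rstd(m)$ be the quotient of $\std(m)$ by the constant vectors it contains. For tame $m$ one has $\perm(m)=k\oplus\std(m)$ and $\rstd(m)=\std(m)$.
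\item Let
\[
D(n,p):=\max_{\ell}\ \min\left\{(\ell-1)^2\binom{\lfloor n/\ell\rfloor}{2},\ (\ell-1)^{\lfloor n/\ell\rfloor}\right\},
\]
where $\ell$ ranges over the tame odd primes with $\ell^2\leq n$. If there is none, let $D(n,p):=0$.
\end{enumerate}
\end{notation}

For instance $D(100,0)=3276$. We check in \S~\ref{s:additivity} that, whatever $p$ is,
\begin{equation}\label{e:D}
D(n,p)\geq\tfrac12\left(n-5\sqrt n\right)^2\qquad\text{for all }n\geq 49.
\end{equation}

Some condition on the characteristic is necessary.

\begin{example*}
Suppose that $p\mid n$ and $n\geq5$. Translation by constant vectors preserves the hyperplane $\sum v_i=1$ of $k^n$. The quotient is an affine space of dimension $n-2$ on which $\Alt(n)$ acts, and there is no fixed point. Indeed, if the class of $v$ were fixed, then $g\mapsto gv-v$ would be a homomorphism from $\Alt(n)$ to the constant vectors, hence zero. So $v$ would be constant, and $\sum v_i=0$.
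\end{example*}

By an \emph{acyclic space of characteristic $p$} (\S~\ref{s:spaces}) we mean a smooth $k$-variety with the cohomology of a point, such as $\bA^d_k$, or else a compact smooth manifold with the homology of a point, such as a disc; for manifolds $p=0$. We write $T_x$ for the tangent space at $x$, complexified in the case of manifolds.

\begin{maintheorem}
Let $\Alt(n)$ act on an acyclic space $X$ of characteristic $p$ and dimension $d<D(n,p)$. Then there is an integer $a\geq0$, which is zero only for the trivial action, with the following properties. For every tame, non-exceptional $m$ with $9\leq m\leq n$:
\begin{enumerate}[label=(\roman*)]
\item the fixed locus $X^{\Alt(m)}$ has Euler characteristic $1$, and in particular is not empty;
\item it is smooth of pure dimension $d-a(m-1)$, and at each of its points
\[T_x\simeq\std(m)^a\oplus k^{\,d-a(m-1)}.\]
\end{enumerate}
\end{maintheorem}

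The main case is $m=n$. In characteristic $0$ every integer is tame and none is exceptional.

\begin{corollary}\label{c:affine}
Let $n\geq12$, and $n\geq 25$ if $p=3$. The least $d$ for which $\Alt(n)$ has an action of the given kind on $\bA^d_k$ (infinite if there is none) is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
$n$ & faithful & without fixed point\\ \hline
tame, not exceptional & $n-1$ & at least $D(n,p)$\\ \hline
divisible by $p$ & $n-2$ & $n-2$\\ \hline
exceptional & between $n-3$ and $n-1$ & at least $n-3$
\end{tabular}
\end{center}
\end{corollary}

\begin{corollary}\label{c:smooth}
In dimension less than $D(n,0)$, the group $\Alt(n)$ has no smooth action on a disc without fixed point, and no smooth action on an integral homology sphere with exactly one fixed point.
\end{corollary}

\begin{remarks}\leavevmode
\begin{itemize}
\item The prime $p$ may divide the order of $\Alt(n)$. A group of order $p$ already acts on $\bA^1_k$ without fixed point, and the proof makes no use of $p$-subgroups.
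\item The constant $\frac12$ in \eqref{e:D} is optimal for (ii), since $\Alt(n)$ has an irreducible complex representation of degree $n(n-3)/2$. For linear actions, (ii) is an asymptotic form of a theorem of James \cite{Jam83}. We do not claim that the constant is optimal for (i).
\item If $n$ is tame and not exceptional in Corollary~\ref{c:affine}, then a faithful action on $\bA^{n-1}_k$ has exactly one fixed point.
\end{itemize}
\end{remarks}

\subsection{Remaining questions}\label{s:questions}

The Theorem says nothing in dimension $D(n,p)$ or more. Our method stops when modules built on pairs of letters can occur in the tangent spaces.

\begin{problem*}
Find the order of growth of the least dimension of a disc on which $\Alt(n)$ acts smoothly without fixed point. Is it quadratic?
\end{problem*}

We also leave the exceptional primes unsettled. For such $n$, the normaliser in $\Alt(n)$ of the group generated by an $n$-cycle is an extension of that group by a $p$-group, so the last case of the Merging Lemma has nothing to work with. The smallest instance does behave differently: $\Alt(5)\simeq\mathrm{SL}_2(\bF_4)$ acts in dimension $5-3$ when $p=2$.

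\begin{problem*}
Does the Theorem hold for large exceptional $m$?
\end{problem*}

\section{The setting}\label{S:setting}

An action on an acyclic space attaches a number to each subgroup of tame prime power order, namely the codimension of its fixed locus. We recall why (\S~\ref{s:spaces}), give a criterion for two fixed loci to coincide (\S~\ref{s:rigidity}), and introduce the condition on codimensions which drives the proof (\S~\ref{s:atoms}).

\subsection{Acyclic spaces}\label{s:spaces}

\begin{definition*}
An \emph{acyclic space of characteristic $p$} is one of the following.
\begin{itemize}
\item A smooth quasi-projective $k$-variety $X$ whose \'etale cohomology with coefficients in $\bZ/r$ is that of a point, for every tame prime $r$. Groups act by $k$-automorphisms.
\item A compact smooth manifold with boundary $X$ whose integral homology is that of a point. Groups act by diffeomorphisms. Here $p=0$ and $k=\bC$, dimensions are real dimensions, and tangent spaces are complexified.
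\end{itemize}
\end{definition*}

In both cases $T_x$ is a $k$-linear representation of the stabiliser of $x$, of degree $\dim X$. We write $\chi$ for the Euler characteristic with compact supports.

\begin{sproperties}
Let a finite group $G$ act on an acyclic space $X$. Let $P\leq G$ be an $r$-group, where $r$ is a tame prime.
\begin{enumerate}[label=(\roman*)]
\item $X^P$ is non-empty, connected and smooth, with tangent spaces $T_x^P$.
\item If $g\in N_G(P)$ has tame order, then $\chi(X^{P\langle g\rangle})=1$.
\item If $P$ is abelian, the multiplicity in $T_x$ of a character of $P$ does not depend on $x\in X^P$. Characters conjugate under $N_G(P)$ have the same multiplicity.
\item If $P$ normalises $H\leq G$, then $\chi(X^{HP})\equiv\chi(X^H)\pmod r$.
\end{enumerate}
\end{sproperties}

\begin{proof}
These are standard. We give references for varieties; for manifolds see \cite{Bre72}.

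Smith's theorem says that $X^P$ has the $\bZ/r$-cohomology of a point \cite[Theorem~7.5 and its corollary]{Ser09}. Hence it also has the $\bQ_r$-cohomology of a point; compare \cite[Proposition~3.2.1]{Hau17}. It is smooth, with the stated tangent spaces, because $|P|$ is invertible in $k$. This gives (i).

Let $Y=X^P$. By Poincar\'e duality $H^*_c(Y,\bQ_r)$ is a line in top degree, on which $g$ acts trivially. For an automorphism $g$ of tame finite order, the alternating trace of $g$ on $H_c^*(Y,\bQ_r)$ equals $\chi(Y^g)$ \cite[Theorem~3.2]{DL76}; see also \cite[\S~7.3]{Ser09}. This gives (ii).

For (iii), the tangent bundle of $X$, restricted to the connected space $X^P$, is a direct sum of eigenbundles. Their ranks are constant, and $N_G(P)$ permutes them. Finally (iv) is the congruence $\chi(Y^P)\equiv\chi(Y)\pmod r$ of \cite[\S~7.2]{Ser09}, valid for any variety $Y$ with a $P$-action, applied to $Y=X^H$.
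\end{proof}

\subsection{Rigidity}\label{s:rigidity}

When $p$ divides $|H|$, the locus $X^H$ may be smaller than $T_x^H$ predicts. The remedy is an algebraic version of Stowe's stability theorem \cite{Sto80}.

\begin{rlemma}
Let a finite group $H$ act on an acyclic space $X$ and fix $x$. Suppose that $H^1(H,T_x)=0$. Then $X^H$ is smooth at $x$, of dimension $\dim T_x^H$. If moreover $P\leq H$ has tame prime power order and $\dim T_x^P=\dim T_x^H$, then $X^P=X^H$.
\end{rlemma}

\begin{proof}
For manifolds the first assertion is local linearity. For varieties we apply the infinitesimal criterion of smoothness to the fixed scheme, whose tangent space at $x$ is $T_x^H$. Let $R'\to R$ be a surjection of finite local $k$-algebras whose kernel $I$ is killed by the maximal ideal. Let $\xi\in X(R)$ be an $H$-fixed point centred at $x$. Since $X$ is smooth, the lifts of $\xi$ to $X(R')$ form a torsor under $T_x\otimes_k I$, compatibly with the action of $H$. As $H^1(H,T_x\otimes_k I)=0$, one of the lifts is fixed.

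In the second assertion, $X^P$ is smooth and connected, and the closed subspace $X^H$ has a component of dimension $\dim X^P$. That component is all of $X^P$.
\end{proof}

\subsection{Atoms and additivity}\label{s:atoms}

From now on $G=\Alt(n)$ acts on an acyclic space $X$. Permutations are \emph{disjoint} if their supports are.

Let $q$ be tame, and either equal to $2$ or an odd prime power greater than $1$. A \emph{$q$-atom} is a $q$-cycle if $q$ is odd, and a product of two disjoint transpositions if $q=2$. Two disjoint $q$-atoms $\sigma,\tau$ generate an abelian group of tame prime power order. At any of its fixed points $x$, diagonalising $T_x$ gives
\begin{equation}\label{e:rank}
\codim X^{\sigma}+\codim X^{\tau}-\codim X^{\langle\sigma,\tau\rangle}=\rank\big((1-\sigma)(1-\tau)\mid T_x\big).
\end{equation}

\begin{definition*}
Such a $q$ is \emph{additive} if the two sides of \eqref{e:rank} vanish for every pair of disjoint $q$-atoms.
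\end{definition*}

\begin{remarks}\leavevmode
\begin{itemize}
\item The left side of \eqref{e:rank} does not involve $x$. So if $(1-\sigma)(1-\tau)$ vanishes at one common fixed point of $\sigma$ and $\tau$, it vanishes at all of them.
\item In a module over a finite group, suppose that $(1-\sigma)(1-\tau)=0$ for all $\sigma\in S$ and $\tau\in S'$. Then the same is true for all $\sigma\in\langle S\rangle$ and $\tau\in\langle S'\rangle$, because
\[1-\sigma\sigma'=(1-\sigma)+\sigma(1-\sigma')\quad\text{and}\quad 1-\tau\tau'=(1-\tau)\tau'+(1-\tau').\]
We refer to this as arguing \emph{by generation}.
\end{itemize}
\end{remarks}

\begin{slemma}
Let $q$ be additive, and let $h=\sigma_1\cdots\sigma_s$ be a product of disjoint $q$-atoms. Then every point fixed by $h$ is fixed by each $\sigma_i$.
\end{slemma}

\begin{proof}
The abelian group $B=\langle\sigma_1,\dots,\sigma_s\rangle$ has tame prime power order, so it fixes some $x$. By additivity, a character of $B$ occurring in $T_x$ is non-trivial on at most one $\sigma_i$. Hence $T_x^h=T_x^B$, and the Rigidity Lemma gives $X^h=X^B$.
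\end{proof}

\section{The proof}\label{S:proof}

There are four steps. The Merging Lemma (\S~\ref{s:merging}) turns additivity into fixed points of alternating subgroups. The Tangent Lemma (\S~\ref{s:tangent}) describes the tangent modules at such points. The Propagation Lemma (\S~\ref{s:propagation}) uses the two in turn to spread additivity from one small prime to all the prime powers we need. The Additivity Lemma (\S~\ref{s:additivity}) supplies that first prime, and is the only step in which the dimension of $X$ is restricted.

\begin{notation}
For $\Omega\subseteq\{1,\dots,n\}$, let $A_\Omega\leq G$ be the alternating group on $\Omega$. Let $G_x$ be the stabiliser of $x\in X$.
\end{notation}

We use three classical facts on permutations; see \cite[\S\S~1.6 and 3.3]{DM96}.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} If the supports of $\sigma$ and $\tau$ meet in a single letter $\omega$, then $\sigma\tau\sigma^{-1}\tau^{-1}$ is the $3$-cycle $(\omega,\sigma\omega,\tau\omega)$.
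\item\label{P2} A set of $3$-cycles whose supports form a connected hypergraph on $\Omega$ generates $A_\Omega$.
\item\label{P3} (Jordan.) A primitive group on $\Omega$ containing a cycle of prime length at most $|\Omega|-3$ contains $A_\Omega$.
\end{enumerate}

\subsection{Merging cycles}\label{s:merging}

The Smith Properties give fixed points for certain transitive soluble groups. Under additivity, the stabiliser of such a point must contain many permutations of small support, and so is alternating.

\begin{mlemma}
Let $\Omega$ be a set of $m$ letters. Then $\chi(X^{A_\Omega})=1$ in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $m=qu$, where $q>1$ is a tame prime power, $u>1$ is odd and tame, and every prime power exactly dividing $u$ is additive. (We do not assume that $q$ and $u$ are coprime.)
\item $m\geq16$ is a power of $2$, and $2$ is additive.
\item $m\geq 11$ is a tame prime, and some prime divisor $r$ of $(m-1)/2$ is additive.
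\end{enumerate}
\end{mlemma}

\begin{proof}
Recall that additive numbers are tame by definition. In each case we choose $H=P\langle g\rangle\leq A_\Omega$, where $P$ has tame prime power order and $g$ has tame order and normalises $P$. Then $\chi(X^H)=1$. It remains to show that $A_\Omega\leq G_x$ for every $x\in X^H$, since this gives $X^H=X^{A_\Omega}$.

\begin{claim}
The lemma holds in case (a).
\end{claim}
\begin{proofclaim}
Identify $\Omega$ with $\bZ/q\times\bZ/u$. For a function $f\colon\bZ/u\to\bZ/q$, let $\pi_f(i,v)=(i+f(v),v)$. Let $P$ be the group of those $\pi_f$ which are even. Let $g(i,v)=(i,v+1)$. This has odd order $u$, so it is even, and it normalises $P$. Take $x\in X^H$.

Let $q'$ be a prime power exactly dividing $u$, and put $e=u/q'$. Then $g^e$ is a product of disjoint $q'$-cycles, and by the Splitting Lemma each of them fixes $x$. Given $\omega=(i,v)$, let $\sigma$ be the one moving $\omega$. Its support is $\{i\}\times(v+\langle e\rangle)$.

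Let $f$ be $1$ on $(v+\langle e\rangle)\setminus\{v\}$ and $0$ elsewhere. Then $\pi_f$ is a product of $q'-1$ cycles of length $q$. As $q'-1$ is even, $\pi_f\in P$. Hence $\tau=\pi_f\sigma\pi_f^{-1}$ fixes $x$. The supports of $\sigma$ and $\tau$ meet only in $\omega$, so by \ref{P1} the group $G_x$ contains a $3$-cycle with support
\[\{(i,v),\ (i,v+e),\ (i+1,v+e)\}.\]
Here $(i,v)$ is arbitrary, and the various $e$ generate $\bZ/u$. So these supports connect $\Omega$, and \ref{P2} applies.
\end{proofclaim}

\begin{claim}
The lemma holds in case (b).
\end{claim}
\begin{proofclaim}
Identify $\Omega$ with a vector space over $\bF_2$, let $P$ be its group of translations, and let $g=1$. Take $x\in X^H$. Translation by $v\neq0$ is a product of an even number of disjoint transpositions, and these may be grouped into $2$-atoms in any way. By the Splitting Lemma, the product of any two of them fixes $x$.

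Let $\omega\in\Omega$ and let $v,w$ be independent. The plane $\langle v,w\rangle$ has at least four cosets, so we may choose $\omega',\omega''$ such that $\omega,\omega',\omega''$ lie in three different ones. The permutations
\[(\omega,\omega+v)(\omega',\omega'+v)\quad\text{and}\quad(\omega,\omega+w)(\omega'',\omega''+w)\]
fix $x$, and their supports meet only in $\omega$. So $(\omega,\omega+v,\omega+w)\in G_x$ by \ref{P1}. Every $3$-cycle on $\Omega$ has this form.
\end{proofclaim}

\begin{claim}
The lemma holds in case (c).
\end{claim}
\begin{proofclaim}
Identify $\Omega$ with $\bF_m$ and let $P$ be its group of translations. Let $g$ be multiplication by an element of order $r$. That element is a square, so $g$ is even. Take $x\in X^H$. The group $G_x\cap A_\Omega$ is transitive of prime degree, hence primitive.

If $r$ is odd, the Splitting Lemma puts an $r$-cycle in this group, and $r\leq m-3$. If $r=2$, then $g$ is $v\mapsto-v$, and the Splitting Lemma puts $(1,-1)(2,-2)$ in it. It then contains the translate $(5,3)(6,2)$ as well. Since $m\geq11$ the two supports meet only in $2$, so by \ref{P1} it contains a $3$-cycle. In both cases \ref{P3} applies.
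\end{proofclaim}

The three cases are now proved.
\end{proof}
\setcounter{claim}{0}

\subsection{Identifying the tangent module}\label{s:tangent}

The linear input is a characterisation of the standard module due to Corredor, Deloro and Wiscons. It is their Extension Lemma followed by their Recognition Lemma, in the special case of finite-dimensional vector spaces.

\begin{fact*}[{\cite[\S\S~3.1 and 3.2]{CDW}}]
Let $m\geq7$, and let $W$ be a non-trivial irreducible $k[\Alt(m)]$-module. Suppose that $(1-\sigma)(1-\alpha)=0$ on $W$ whenever $\alpha$ is a product of two disjoint transpositions and $\sigma\in\Alt(m)$ is disjoint from $\alpha$. Then $W\simeq\rstd(m)$.
\end{fact*}

\begin{tlemma}
Let $t$ be an additive odd prime. Let $\Omega$ be a set of $m\geq\max(9,2t)$ letters, and let $x$ be fixed by $A_\Omega$. Then:
\begin{enumerate}[label=(\roman*)]
\item $(1-\sigma)(1-\tau)=0$ on $T_x$ for all disjoint $\sigma,\tau\in A_\Omega$;
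\item every composition factor of $T_x$ under $A_\Omega$ is $k$ or $\rstd(m)$;
\item if $m$ is tame, then $T_x$ is a direct sum of copies of $k$ and $\std(m)$, and $H^1(A_\Omega,T_x)=0$.
\end{enumerate}
\end{tlemma}

\begin{proof}
Two disjoint $3$-cycles on $\Omega$ lie in $A_I$ and $A_J$ for some disjoint $t$-element sets $I,J\subseteq\Omega$. These groups are generated by their $t$-cycles. So by additivity and generation, (i) holds for $3$-cycles. An even permutation is a product of $3$-cycles within its support, so generation gives (i) in general. The identity passes to composition factors, and the Fact gives (ii).

Suppose that $m$ is tame. The group $\Alt(m)$ has two orbits on ordered pairs of letters, with stabilisers $\Alt(m-1)$ and $\Alt(m-2)$. By Shapiro's lemma,
\[\Ext^1(\perm(m),\perm(m))\simeq\Hom(\Alt(m-1),k)\oplus\Hom(\Alt(m-2),k)=0.\]
Since $\perm(m)=k\oplus\std(m)$, we have $\Ext^1(U,U')=0$ for all $U,U'\in\{k,\std(m)\}$. Both assertions of (iii) follow.
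\end{proof}

\subsection{Propagating additivity}\label{s:propagation}

\begin{plemma}
Suppose that some odd prime $\ell$ with $\ell^2\leq n$ is additive. Let $M$ be the largest $m\leq n$ such that $\Alt(m)$ has a fixed point. Then $M\geq\ell^2$ and $M>n/2$. Moreover every tame odd prime power $q$ with $1<q\leq M$ is additive, and so is $2$ if $p\neq2$.
\end{plemma}

\begin{proof}
Case (a) of the Merging Lemma, with $q=u=\ell$, gives $M\geq\ell^2\geq9$. If $p=3$ then $\ell\geq5$, so $M\geq25$. By conjugacy, $A_\Omega$ has a fixed point for every set $\Omega$ of $M$ letters. The Tangent Lemma applies at such a point, with the prime $\ell$.

\begin{claim}[small atoms]\label{cl:small}
A tame odd prime power $q\leq M/2$ is additive, and so is $2$ if $p\neq 2$.
\end{claim}
\begin{proofclaim}
Two disjoint atoms of this kind lie in some $A_\Omega$ with $|\Omega|=M$. By part (i) of the Tangent Lemma, the right side of \eqref{e:rank} vanishes at a fixed point of $A_\Omega$.
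\end{proofclaim}

\begin{claim}[large atoms]\label{cl:large}
Let $q$ be a tame odd prime power with $M/2<q\leq M$, and let $\sigma$ be a $q$-cycle with support $I$. Then $X^\sigma=X^{A_I}$.
\end{claim}
\begin{proofclaim}
Choose $\Omega\supseteq I$ with $M$ letters, and a point $x$ fixed by $A_\Omega$. As an $A_I$-module, $\std(M)$ is the direct sum of $\std(q)$ and a trivial module. The same is true of $\rstd(M)$, because $\sigma$ fixes no non-zero vector of $\std(q)$. By part (ii) of the Tangent Lemma, $T_x$ therefore has an $A_I$-invariant filtration with factors $k$ and $\std(q)$. Let $b$ be the number of factors $k$. As $\sigma$ has tame order, $\dim T_x^\sigma=b$.

We have $q\geq5$, and if $q=5$ then $M=9$, so that $p\neq3$. In all cases
\[H^1(A_I,k\oplus\std(q))\simeq\Hom(\Alt(q-1),k)=0.\]
By the long exact sequences along the filtration, $H^1(A_I,T_x)=0$ and $\dim T_x^{A_I}=b$. Now apply the Rigidity Lemma to $\langle\sigma\rangle\leq A_I$.
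\end{proofclaim}

\begin{claim}
Every $q$ as in Claim~\ref{cl:large} is additive.
\end{claim}
\begin{proofclaim}
Let $t=3$ if $p\neq3$, and $t=5$ if $p=3$. Then $t\leq M/2<q$, so $t$ is additive by Claim~\ref{cl:small}. Let $\sigma,\tau$ be disjoint $q$-cycles with supports $I,J$, and let $x$ be a common fixed point. By Claim~\ref{cl:large}, both $A_I$ and $A_J$ fix $x$. They are generated by their $t$-cycles, so $(1-\sigma)(1-\tau)=0$ on $T_x$ by generation.
\end{proofclaim}

\begin{claim}
$M>n/2$.
\end{claim}
\begin{proofclaim}
Suppose that $2M\leq n$. If $p\neq2$, the interval $(M/2,M]$ contains two consecutive odd numbers; let $u$ be a tame one, and let $q=2$. If $p=2$, let $u$ be an odd number in $(M/3,2M/3]$, and let $q=3$. In both cases $M<qu\leq 2M\leq n$. Also $1<u\leq M$, so the prime powers dividing $u$ are additive by the previous claims. By case (a) of the Merging Lemma, $\Alt(qu)$ has a fixed point. This contradicts the choice of $M$.
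\end{proofclaim}

Together the claims prove the lemma.
\end{proof}
\setcounter{claim}{0}

\subsection{The Additivity Lemma}\label{s:additivity}

The first additive prime comes from counting characters in an orbit of the normaliser. This is the method of geometric weight systems \cite{HH70}, with an elementary abelian group in place of a torus.

\begin{alemma}
Let $\ell$ be a tame odd prime with $s:=\lfloor n/\ell\rfloor\geq2$. If
\[\dim X<\min\left\{(\ell-1)^2\binom s2,\ (\ell-1)^s\right\},\]
then $\ell$ is additive.
\end{alemma}

\begin{proof}
Suppose that \eqref{e:rank} is non-zero for two disjoint $\ell$-cycles $\sigma_1,\sigma_2$. Complete them to disjoint $\ell$-cycles $\sigma_1,\dots,\sigma_s$, generating a group $B$, and let $x\in X^B$. Some character $\lambda$ of $B$ occurring in $T_x$ is non-trivial on both $\sigma_1$ and $\sigma_2$. Say it is non-trivial on exactly $j\geq2$ of the $\sigma_i$. Replacing $\sigma_2$ by a power, we may assume that $\lambda(\sigma_1)=\lambda(\sigma_2)$.

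The normaliser of $B$ in $\Sym(n)$ can permute the $\sigma_i$ arbitrarily, and can raise each one separately to any power prime to $\ell$. So the orbit of $\lambda$ has $(\ell-1)^j\binom sj$ elements. The stabiliser of $\lambda$ contains an odd permutation, namely a product of $\ell$ transpositions which exchanges $\sigma_1$ and $\sigma_2$. Hence the orbit under $N_G(B)$ is the same. By the Smith Properties, all these characters occur in $T_x$, and so
\[\dim X\geq(\ell-1)^j\binom sj.\]
The right side is log-concave in $j$. Its minimum for $2\leq j\leq s$ is therefore at $j=2$ or $j=s$, against the hypothesis.
\end{proof}

\begin{remark}
We can now verify \eqref{e:D}. For $n\geq49$ there is a tame prime $\ell\geq5$ with $\sqrt n/4\leq\ell\leq\sqrt n$. Indeed, for $n\leq400$ take $5$ or $7$; for larger $n$, Bertrand's postulate gives two primes in this range. Then $s\geq5$, so $(\ell-1)^{s-2}\geq4^{s-2}\geq\binom s2$ and the minimum in the lemma is its first term. That term is at least $\frac12((\ell-1)(s-1))^2$, and
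\[(\ell-1)(s-1)\geq n-\frac n\ell-2\ell\geq n-5\sqrt n>0.\]
\end{remark}

\subsection{Proof of the Theorem and its corollaries}\label{s:assembly}

\begin{proof}[Proof of the Theorem]
Since $d<D(n,p)$, the Additivity Lemma gives an additive odd prime $\ell$ with $\ell^2\leq n$. By the Propagation Lemma, the following are additive: all tame odd prime powers up to $n/2$; the prime $2$, if $p\neq2$; and the prime $t$, where $t=3$ if $p\neq3$ and $t=5$ if $p=3$.

Let $m$ be tame and not exceptional, with $9\leq m\leq n$. We check that the Merging Lemma applies.
\begin{itemize}
\item If $m$ is a power of $2$, use case (b).
\item If $m$ is prime, then $(m-1)/2$ has a tame prime divisor, because $m$ is not exceptional. This divisor is less than $n/2$, so use case (c).
\item Otherwise write $m=qu$, where $q$ is the $2$-part of $m$ if $m$ is even, and any prime divisor of $m$ if $m$ is odd. Then $u$ is odd and $1<u\leq n/2$, so use case (a).
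\end{itemize}
This proves (i).

We have $m\geq2t$, since $9$ is not tame when $p=3$. So at any $x\in X^{\Alt(m)}$, the Tangent Lemma gives $T_x\simeq\std(m)^a\oplus k^b$ for some $a,b$, and $H^1(\Alt(m),T_x)=0$. By the Rigidity Lemma, $X^{\Alt(m)}$ is smooth at $x$ of dimension $b=d-a(m-1)$.

For the cycle $\sigma=(1,\dots,t)$ we find $\codim X^\sigma=a(t-1)$. Hence $a$ depends neither on $x$ nor on $m$. If $a=0$ then $\sigma$ acts trivially on $X$, and so does the simple group $\Alt(n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:affine}]
The upper bounds come from $\rstd(n)$ and from the Example in \S~\ref{s:result}. The bound $D(n,p)$ is the Theorem with $m=n$. An action without fixed point is faithful, so it remains to prove the lower bounds for faithful actions.

Consider a faithful action on $X=\bA^d_k$ with $d\leq n-2$. Taking $\ell=3$ if $p\neq3$, and $\ell=5$ if $p=3$, one sees that $D(n,p)>n-2$ for the stated values of $n$. So the Theorem applies, with $a\geq1$. It gives $d\geq m-1$ for every tame, non-exceptional $m$ with $9\leq m\leq n$.
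\begin{itemize}
\item If $n$ is tame and not exceptional, $m=n$ gives a contradiction. So the least dimension is $n-1$.
\item If $n$ is exceptional, then $p\mid n-1$, so $m=n-2$ is tame. It is not exceptional: otherwise $p=2$, and both $n-1$ and $n-3$ would be powers of $2$. So $d\geq n-3$.
\item If $p\mid n$ and $n-1$ is not exceptional, $m=n-1$ gives $d\geq n-2$.
\item If $p\mid n$ and $n-1$ is exceptional, then $p=2$ and $n-2$ is a power of $2$. So $m=n-3$ is tame and not exceptional. Let $\gamma$ be a $3$-cycle on the last three letters. Since $\chi(X^{\Alt(m)})=1$, part (iv) of the Smith Properties gives a point $x$ fixed by $\Alt(m)\times\langle\gamma\rangle$. As $3$ is additive, $\Alt(m)$ acts trivially on $(1-\gamma)T_x$, by generation. This space has dimension $\codim X^\gamma=2a$. Hence $d\geq a(m-1)+2a\geq n-2$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:smooth}]
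If $D(n,0)>0$ then $n\geq9$, so the statement on discs is the Theorem with $m=n$. Suppose that $\Alt(n)$ fixes a point of a homology sphere, and remove an invariant open ball around that point. What is left is an acyclic space of the same dimension, so it contains a second fixed point.
\end{proof}

\end{document}
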